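\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\calclayout
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Sharp stratification for character sums]{Sharp stratification for character sums of products of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
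Consider the sum over $\FF_q^n$ of a product of $r$ multiplicative characters evaluated at translates of fixed rational functions. In large characteristic we determine, up to an additive constant independent of $r$, the least possible codimension of the set of translations at which the sum is as large as $q^{(n+j)/2}$. This answers a question of Xu: the slope $j/2$ that he proposed holds for $n\leq 4$ and for polynomials with nonsingular leading form, and fails in general for every $n\geq 5$. The proof rests on a vanishing theorem for local systems on the complement of many hypersurfaces of bounded degree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives the optimal form of a stratification theorem of Xu, which we recall first. Let $n\geq 2$ and let $\FF_q$ have characteristic $p$. For $1\leq i\leq r$, let $\chi_i$ be a multiplicative character of $\FF_q$ and let $F_i$ be a quotient of coprime polynomials in $n$ variables of degree at most $\delta$. We call these data \emph{admissible} if every irreducible factor of the numerator or denominator of $F_i$ has multiplicity less than the order of $\chi_i$, and $F_i$ is invariant under only finitely many translations of $\overline{\FF}_q^{\,n}$. For $x=(x_1,\dots,x_r)\in(\FF_q^n)^r$, put
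\[
S(x)=\sum_{m\in\FF_q^n}\prod_{i=1}^r\chi_i(F_i(m+x_i)),
\]
omitting the terms in which a numerator or denominator vanishes. The degree of a subscheme will mean the sum of the degrees of its irreducible components.

\begin{theorem}[\cite{Xu20}, Theorem 1.1]\label{xu}
Suppose the data are admissible and the orders of the $\chi_i$ divide $\Delta$. There is a constant $C=C(n,r,\delta,\Delta)$ such that, if $p>C$, there are subschemes $X_1\supset\dots\supset X_n$ of $\A^{nr}_{\FF_q}$ with
\begin{equation}\label{strat}
\deg X_j\leq C\qquad\text{and}\qquad |S(x)|\leq Cq^{(n+j-1)/2}\ \text{ for }x\notin X_j.
\end{equation}
They satisfy $\codim X_j\geq j\lfloor\frac{r-1}{2(n-1)}\rfloor$ for $j<n$, and $\codim X_n\geq nr/2$.
\end{theorem}

As $r\to\infty$ with $j<n$, this bound has slope $j/(2n-2)$. In \cite[\S1]{Xu20}, Xu leaves open whether it can be improved for general $F_i$, expects an improvement for well-behaved $F_i$, and proposes the slope $j/2$ as the goal. We show that the true slopes are
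\[
c_j=\begin{cases} j/2 & \text{if } j\in\{1,\,n-1,\,n\},\\ 1 & \text{if } 2\leq j\leq n-2.\end{cases}
\]

\begin{theorem}\label{main}
There are constants $b=b(n,\delta)$ and $C=C(n,r,\delta)$ such that, for all admissible data with $p>C$, there are closed subschemes $X_1\supset\dots\supset X_n$ of $\A^{nr}_{\FF_q}$ satisfying \eqref{strat} and
\[
\codim X_j\geq c_jr-b.
\]
If each $F_i$ is a polynomial of degree at least $2$ with nonsingular leading form, then $\codim X_j\geq jr/2-b$.

For $\delta\geq n$, none of the $c_j$ can be increased. More precisely, for each $j$ and each even $r$ there are admissible data over $\FF_p$ for which \eqref{strat}, with any fixed $C$, forces $\codim X_j\leq c_jr+n$ when $p$ is large.
\end{theorem}

In particular, square-root cancellation holds outside codimension $r/2-O(1)$ in every dimension. Xu's goal is attained for all admissible data exactly when $n\leq 4$. The constants no longer depend on the orders of the characters.

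\begin{remark}
In the Burgess method of \cite{PX20}, what matters is the largest $\Theta$ with $\codim X_j\geq j\Theta$ for all $j$. Indeed, counting the points of $X_j$ in a cube \cite[Lemma 1.7]{Xu20} shows that $|S(x)|=O(p^{n/2})$ on average over any cube in $\FF_p^{nr}$ of side at least $p^{1/(2\Theta)}$. Up to $O(1)$, Theorem \ref{xu} gives $\Theta=r/(2n-2)$. Theorem \ref{main} gives the optimal value $r/\max(2,n-2)$ in general, and $r/2$ for nonsingular forms.
\end{remark}

We deduce Theorem \ref{main} from a statement about complex varieties.

\begin{theorem}\label{coh}
Let $k_0\subset\CC$ be a subfield, and let $f_1,\dots,f_r\in k_0[m_1,\dots,m_n]$ be squarefree of degree at most $\delta$, with no hypersurface $\{f_i=0\}$ preserved by a nonzero translation. For $x\in(\CC^n)^r$, put
\[
V_i=\{m: f_i(m+x_i)=0\},\qquad U=\CC^n\setminus\textstyle\bigcup_iV_i.
\]
Let $L$ be a local system on $U$ whose monodromy has no eigenvalue $1$ around any irreducible hypersurface contained in exactly one $V_i$. If $H^a_c(U,L)\neq0$ for some $a\geq n+j$, where $1\leq j\leq n$, then
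\[
\trdeg k_0(x)/k_0\leq(n-c_j)r+O_{n,\delta}(1).
\]
If each $f_i$ has degree at least $2$ and nonsingular leading form, then $c_j$ may be replaced by $j/2$.
\end{theorem}

The key step is Theorem \ref{fibration}, proved in Section 2. It says that cohomology above the middle degree is explained by a fibration on a subvariety whose degree is bounded independently of $r$. Section 3 counts the conditions that such a fibration imposes on $x$ and proves Theorem \ref{coh}. Section 4 passes to finite fields and gives the examples. The argument uses compactness, so we obtain no explicit value of $b$.

\subsection{Past results}
Katz \cite{Kat02} proved square-root cancellation for $\sum\chi(F(m))$ under nonsingularity hypotheses, and Rojas-Le\'on \cite{Roj05} allowed singularities at a cost depending on their dimension. The leading form of a product of translates is too singular for these results to give square-root cancellation. Xu's proof of Theorem \ref{xu} instead iterates bounds for the moments of $S$. It already gives the right slope when $n=2$ or $j=n$; in all other cases the slopes in Theorem \ref{main} are larger. Theorem \ref{xu} is the geometric input to the Burgess bounds of Pierce--Xu \cite{PX20} and Pierce \cite{Pie20}, and to the recent work of Fouvry--Shparlinski--Xi \cite{FSX26}, who note that it makes their estimates depend on the order of the character.

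Vanishing theorems for twisted cohomology, such as \cite{EV86,CDO03}, require nonresonant monodromy along a whole divisor. Our argument tolerates a controlled set of bad points on each of many divisors. In this respect it resembles Nori's weak Lefschetz theorem \cite{Nor83}, where the self-intersection of a curve must outweigh its singularities. Raskin--Smith \cite{RS21} combine affine vanishing for a direct image with a singular-support condition along a hyperplane, and Lemmas \ref{affine} and \ref{tube} use the same combination along a union of divisors.

\section{Local systems on the complement of many hypersurfaces}

\subsection{Notation and setup}\label{setup}
Local systems have complex coefficients and finite rank.

Let $Y$ be a smooth complex variety of dimension $d$. For a prime divisor $E$, write $h_E$ for a local equation. Given a finite set $J$ of prime divisors and $y\in Y$, let $\Lambda_J(y)\subset T_y^*Y$ be the set of limits of covectors
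\[
\sum_{E\in J}\lambda_E\frac{dh_E}{h_E}(y'),\qquad y'\to y,\quad \lambda_E\to0,
\]
with $y'$ outside the members of $J$. It does not depend on the local equations, or on the members of $J$ that miss $y$. Such limits describe the singular support of an extension by zero (compare \cite{Gin86}), but we need only the definition.

Let $\cH$ be a finite set of prime divisors and $D\in\cH$. A point $y\in D$ is \emph{characteristic} if $dh_D(y)\in\Lambda_J(y)$ for some $J\subset\cH\setminus\{D\}$ with $|J|\leq d$. Singular points of $D$ are characteristic. When $Y\subset\CC^n$, we say $D$ has \emph{defect at most $e$} if some polynomial of degree at most $e$ vanishes at all its characteristic points but not on $D$. Otherwise $D$ has \emph{defect greater than $e$}.

To keep track of uniformity, fix a nonprincipal ultrafilter on the positive integers and let $\KK$ be the corresponding ultrapower of $\CC$. A variety, morphism, line bundle or section over $\KK$ is defined over a finitely generated subring. It therefore has complex specializations, denoted by a subscript $\nu$, for almost all $\nu$. These have bounded complexity and inherit any given constructible property, such as smoothness, dimension, irreducibility or dominance. Conversely, a sequence of subvarieties of bounded degree comes from a subvariety over $\KK$.

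Suppose we are given $a>0$ and, for each $\nu$, the complement $U_\nu\subset\CC^n$ of finitely many hypersurfaces of degree at most $\delta$, with a local system $L_\nu$ such that $H^a_c(U_\nu,L_\nu)\neq0$. The number of hypersurfaces may be unbounded. Choose a locally closed $M\subset\A^n_\KK$ of least possible dimension $d$ such that
\begin{equation}\label{carry}
H^a_c(M_\nu\cap U_\nu,L_\nu)\neq0\quad\text{for almost all }\nu.
\end{equation}
By the excision sequence, we may take $M$ smooth and irreducible, and every dense open subset of $M$ then satisfies \eqref{carry}.

Characteristic points on $M_\nu$ are taken with respect to the components of $M_\nu\setminus U_\nu$, which are prime divisors of bounded degree. Such a component is \emph{$e$-good} if it has defect at most $e$ and the monodromy of $L_\nu$ around it has no eigenvalue $1$.

\subsection{Affine vanishing}
The first ingredient is formal.

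\begin{lemma}\label{affine}
Let $U$ be a smooth complex variety of dimension $d$, with a local system $L$ and morphisms $\pi:U\to\A^t$ and $\phi:U\to\A^u$. Let $\iota:U\to X$ be an open embedding in a locally compact metrizable space on which $\pi$ extends to a proper map. Suppose that $R\iota_*L^\vee$ vanishes on a closed set $X_0\subset X\setminus U$, and that $\phi$ is bounded near each point of $X\setminus X_0$.

If $\psi=(\phi,\pi)$ is quasi-finite on a Zariski open set $U'\subset U$, then the map $H^a_c(U',L)\to H^a_c(U,L)$ is zero for $a>d+t$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, we must show that each $\eta\in H^i(U,L^\vee)$ with $i<d-t$ restricts to zero on $U'$. As a class in $H^i(X,R\iota_*L^\vee)$, it vanishes on $X_0$, and hence on an open neighborhood $W$ of $X_0$. So $\eta$ comes from a class supported on $U\setminus W$. The closure of $\psi(U\setminus W)$ in $\A^u\times\A^t$ is proper over $\A^t$, by the hypothesis on $\phi$. Writing $\pr$ for the projection to $\A^t$, we see that $\eta$ comes from $H^i(\A^t,R\pr_!R\psi_*L^\vee)$. Its restriction to $U'$ therefore comes from
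\[
H^{i-d}(\A^t,K),\qquad K=R\pr_!R(\psi|_{U'})_*L^\vee[d].
\]
For the perverse $t$-structure, $*$-pushforward along a quasi-finite map and $!$-pushforward along an affine map are left exact \cite[2.2.5, 4.1.2]{BBD82}. Thus $K$ lies in perverse degrees $\geq0$, and so in ordinary degrees $\geq-t$. Since $i-d<-t$, the group is zero.
\end{proof}

\subsection{The fibration}
We return to the variety $M$ of \S\ref{setup}.

\begin{theorem}\label{fibration}
For every $e$ there are a dense open set $M^\circ\subset M$ and a dominant morphism $\theta:M^\circ\to B$ with the following properties.
\begin{enumerate}
\item The number of $e$-good divisors of $M_\nu$ that dominate $B_\nu$ is bounded, for almost all $\nu$.
\item The general fiber of $\theta$ is irreducible, of dimension $t\geq a-d$.
\end{enumerate}
\end{theorem}

The next lemma supplies the space $X$ needed in Lemma \ref{affine}. It is essential that the exponent $N$ does not depend on the number of divisors.

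\begin{lemma}\label{tube}
Let $Y$ be a smooth complex subvariety of a projective space, closed and of dimension $d$. Let $\cH$ be a finite set of prime divisors, and let $L$ be a local system on their complement $U$. Let $(D_i)_{i\in I}$ be distinct members of $\cH$ around which the monodromy has no eigenvalue $1$, and let $Z\subset\bigcup D_i$ be a closed set containing their characteristic points. Put
\[
\gamma=\min(1,\dist(\cdot,Z)),\qquad \rho_i=|\sigma_i|/\gamma^N,
\]
where $\sigma_i$ is the canonical section of $\cO(D_i)$, measured in a Hermitian metric. Let $\iota:U\to X$ be the inclusion of the graph of $(\rho_i)$ in its closure in $Y\times[0,\infty]^I$.

There is an $N$, depending only on the ambient dimension and on a bound for the degrees of $Y$ and of the individual members of $\cH$, such that $R\iota_*L$ vanishes wherever some $\rho_i$ is zero.
\end{lemma}

\begin{proof}
Let $z\in X$ lie over $y_0$ and have $\rho_i(z)=0$. Write $D=D_i$ and $h=h_D$. We work in a small closed ball around $y_0$ in an affine chart, meeting only those members of $\cH$ that contain $y_0$. Their local equations can be taken to be polynomials of bounded degree. In this proof only $N$ needs to be uniform.

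For $J\subset\cH\setminus\{D\}$ with $|J|\leq d$, and $y$ outside the members of $J$, put
\[
w_J(y)=\inf_\lambda\Big(\Big\|dh-\sum_{E\in J}\lambda_E\frac{dh_E}{h_E}\Big\|_y+\sum_{E\in J}|\lambda_E|\Big).
\]
Let $Z_J$ be the set of limits of sequences along which $|h|+w_J\to0$. Its points are characteristic, so $Z_J\subset Z$. By compactness, the infimum of $|h|+w_J$ over the points at distance at least $\tau$ from $Z_J$ is positive for each $\tau>0$. As a function of $\tau$ it is semialgebraic of bounded complexity, so it is at least a positive multiple of $\tau^{N-1}$ on $(0,1]$, with $N$ bounded. Hence, for some $c>0$, every $w_J$ is at least $c\gamma^{N-1}$ on the open set
\[
\Omega=\{y: y\notin Z,\ \ y\notin E\text{ for }E\in\cH\setminus\{D\},\ \ |h(y)|<c\gamma(y)^{N-1}\}.
\]

By duality of norms, $w_J(y)$ is the maximum of $|dh(v)|$ over the tangent vectors with $\|v\|\leq1$ and $|dh_E(v)/h_E|\leq1$ for $E\in J$. At a given $y\in\Omega$, choose $J$ to index a basis of largest volume for the span of all the $dh_E/h_E$ with $E\neq D$. By Cramer's rule, each of these covectors has coefficients of modulus at most $1$ in that basis. We obtain a vector $v$ at $y$, and then by a partition of unity a smooth vector field $v$ on $\Omega$, with
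\[
dh(v)=1,\qquad \|v\|=O(\gamma^{1-N}),\qquad dh_E(v)/h_E=O(\gamma^{1-N})\quad\text{for all }E\neq D.
\]

Let $\varepsilon$ be small. Take $y\in\Omega$ near $y_0$ and $\tau\in\CC$ with $|h(y)|,|\tau|\leq\varepsilon\gamma(y)^N$. The flow of $\tau v$ for unit time adds $\tau$ to $h$ and moves $y$ by $O(\varepsilon\gamma(y))$. It multiplies the Lipschitz function $\gamma$, and each $|h_E|$ with $E\neq D$, by $1+O(\varepsilon)$. These estimates keep the trajectory in a compact subset of $\Omega$, so the flow is defined. They also show that each $\rho_l$ with $l\neq i$ changes by a factor $1+O(\varepsilon)$.

Now let $W$ be a neighborhood of $z$ in $Y\times[0,\infty]^I$. For a smaller open neighborhood $W_1$, let $D^\circ$ be the set of $y\in D\cap\Omega$ with $(y,\rho(y))\in W_1$. Let $\mathbb{D}^*$ be the punctured unit disc. If $W_1$ and $\varepsilon$ are small, flowing from $y$ with $\tau=\varepsilon\gamma(y)^N\zeta$ defines a continuous map
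\[
\Psi:D^\circ\times\mathbb{D}^*\to U\cap W,\qquad (y,\zeta)\mapsto\exp(\tau v)(y).
\]
If $W_2$ is a sufficiently small neighborhood of $z$, then flowing from $y\in U\cap W_2$ with $\tau=-h(y)$ shows that the inclusion $U\cap W_2\to U\cap W$ factors through $\Psi$. A loop in $\mathbb{D}^*$ maps to a meridian of $D$, so $\Psi^*L$ has no cohomology on any $\{y\}\times\mathbb{D}^*$, and hence none on $D^\circ\times\mathbb{D}^*$. Thus $H^*(U\cap W,L)\to H^*(U\cap W_2,L)$ is zero, and the stalk at $z$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
Let $\cG$ be the set of prime divisors of $M$ whose specializations are almost all $e$-good. They have bounded degree, so their closures are points of a Chow variety. Let $\cF_\alpha$ be the finitely many positive-dimensional components of the Zariski closure of $\cG$.

The incidence variety of each $\cF_\alpha$ dominates $M$. By flattening \cite[Th\'eor\`eme 5.2.2]{RG71} and resolution, there is a smooth projective birational model $Y$ of $M$ over which the strict transforms of these incidence varieties are flat. We may also assume that the coordinates of $\A^n$ extend to morphisms $Y\to\PP^1$. Over a dense open set $\cF_\alpha^\circ\subset\cF_\alpha$ we get a flat family of prime divisors of $Y$, of some numerical class $H_\alpha$. By flatness over $Y$, the members through any given point of $Y$ form a proper closed subset of $\cF^\circ_\alpha$.

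Consider the rational functions on $Y$ whose divisors are integer combinations of members of the $\cF^\circ_\alpha$. Let $\KK(B)$ be the algebraic closure in $\KK(Y)$ of the field they generate. This gives $\theta:M^\circ\to B$, with irreducible general fiber, on an affine open set $M^\circ$ common to $M$ and $Y$.

Let $D\in\cF^\circ_\alpha$ and $w>\dim\Pic^0Y$. The fiber of the sum map $(\cF^\circ_\alpha)^w\to\Pic Y$ through $(D,\dots,D)$ has positive dimension. So $wD$ is linearly equivalent to a different sum of $w$ members, and some nonzero element of $\KK(B)$ vanishes along $D$. Hence $D$ does not dominate $B$. By semicontinuity of fiber dimension, no prime divisor in $\cF_\alpha$ does. Only finitely many members of $\cG$ lie outside the $\cF_\alpha$, and (1) follows.

It remains to show that $t=d-\dim B$ is at least $a-d$. If there are no families $\cF_\alpha$, then $t=d$ and this is clear. Otherwise, suppose $a>d+t$. Choose $t$ coordinates completing a transcendence basis of $\KK(B)$ to one of $\KK(Y)$. They define $\pi:Y\to(\PP^1)^t$; let $\Pi$ be the sum of their polar divisors. The class
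\[
H=\Pi+\sum_\alpha H_\alpha
\]
is big, since a multiple of it numerically dominates the polar divisors of $d$ algebraically independent functions.

Let $s$ be large and divisible. Choose $s$ members of $\cG\cap\cF_\alpha^\circ$ meeting $M^\circ$ for each $\alpha$, and call them all $(D_i)_{i\in I}$. Choosing them one at a time, we can arrange that each contains no component of an intersection of earlier ones. Then no $d+1$ of them have a common point. Let $g_i$ be a polynomial of degree at most $e$ witnessing the bound on the defect of $D_i$, and put
\[
Z=\bigcup_{i\in I}D_i\setminus\{y\in M^\circ:g_i(y)\neq0\}.
\]
This closed set has $O(s)$ components, each of bounded degree and of dimension at most $d-2$. Lemma \ref{tube} applies to $Y_\nu$, the open set $M^\circ_\nu\cap U_\nu$, the local system $L_\nu^\vee$ and the set $Z_\nu$. Its exponent $N$ is independent of $\nu$ and $s$.

Fix a very ample divisor $A$ on $Y$, and let $\cN=\cO(\sum D_i+s\Pi-A)$, which has class $sH-A$. We claim that $\cN$ has a nonzero section $Q$ vanishing to order at least $dN$ at every point of $Z$. A fixed multiple of $H$ is the class of $A$ plus an effective divisor, so Kodaira vanishing and Riemann--Roch give $h^0(\cN)\gg s^d$.

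On the other hand, let $Z'$ be a component of $Z$. The vanishing condition says that $Q$ maps to zero in the sections over $Z'$ of a jet bundle. This bundle has a filtration with quotients $\mathrm{Sym}^l\Omega_Y\otimes\cN$ for $l<dN$. Each of these symmetric powers is a subbundle of a sum of copies of $\cO(l_0A)$, for a fixed $l_0$. So $Z'$ imposes $O(h^0(Z',\cN(l_0A)))$ conditions. The divisor of a nonzero section of $\cN(l_0A)|_{Z'}$ has degree $O(s)$, so the section vanishes to order $O(s)$ at a fixed smooth point of $Z'$. It follows that $h^0(Z',\cN(l_0A))=O(s^{d-2})$. In total there are $O(s^{d-1})$ conditions, which proves the claim.

Let $\varpi$ be the section defining $\Pi$, let $\alpha_1,\dots,\alpha_u$ be a basis of $H^0(Y,\cO(A))$, and put
\[
\phi=\frac{(Q\alpha_1,\dots,Q\alpha_u)}{\varpi^s\prod_{i\in I}\sigma_i}.
\]
Specialize, and drop the subscript $\nu$. The map $\phi$ is regular on $M^\circ\cap U$, and it is injective where $Q\neq0$. Let $X$ be the part over $\A^t$ of the space in Lemma \ref{tube}, and let $X_0$ be the set where some $\rho_i$ is zero. Near a point of $X\setminus X_0$, every $|\sigma_i|$ is $\gg\gamma^N$, and all but at most $d$ of them are $\gg1$. Since $|Q|\ll\gamma^{dN}$ by Taylor's theorem, $\phi$ is bounded there.

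Lemma \ref{affine} and the excision sequence now show that $H^a_c(M^\circ\cap U,L)$ injects into $H^a_c(M^\circ\cap U\cap\{Q=0\},L)$. This contradicts the minimality of $d$.
\end{proof}

\section{Proof of Theorem \ref{coh}}

Suppose that one of the two assertions fails. Then there is a sequence of data, with $j$ and $a\geq n+j$ fixed, along which the required constant $O_{n,\delta}(1)$ tends to infinity. Choose $M$ as in \S\ref{setup}. We work with almost all $\nu$ and omit the subscript; ``bounded'' means bounded independently of $\nu$.

We measure transcendence degrees with derivations $\partial$ of $\CC$. The constants of $\partial$ form an algebraically closed field. For a polynomial $g$, let $g^\partial$ be the result of applying $\partial$ to its coefficients. We say that $\partial$ \emph{fixes} a variety if the variety is defined over the constants. For a closed subvariety of $\CC^n$, this means that its ideal is stable under $g\mapsto g^\partial$. At a complex point $y$ of a fixed variety, differentiating the coordinates of $y$ gives a tangent vector $\partial y$. If $g(y)=0$, then
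\begin{equation}\label{chain}
g^\partial(y)=-dg(\partial y).
\end{equation}
All derivations below kill $k_0$ and fix $M$. A component of $V_i\cap M$ is then fixed by every $\partial$ with $\partial x_i=0$, so fixing it is a linear condition on $\partial x_i$.

The first lemma says that a divisor of large defect is determined by the other hypersurfaces in many independent ways.

\begin{lemma}\label{rich}
There is a bounded $\beta$, and for every $w$ a bounded $e$, with the following property. If a component $D$ of $V_i\cap M$ has defect greater than $e$, then there are $w$ pairwise disjoint sets $I\subset\{1,\dots,r\}\setminus\{i\}$ of size at most $\beta$ such that, for each of them, every derivation killing $x_l$ for all $l\in I$ fixes $D$.
\end{lemma}

\begin{proof}
Let $y\in D$ satisfy $dh_D(y)\in\Lambda_J(y)$, and let $\partial$ fix the members of $J$. We first show that
\begin{equation}\label{env}
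g^\partial(y)=0\quad\text{for every polynomial $g$ vanishing on $D$.}
\end{equation}
Take a log resolution $\mu:\widetilde M\to M$ of the union of $J$, defined over the constants. Lift the sequence of points defining the limit $dh_D(y)$, and pass to a subsequence converging to $\tilde y$. The vector $\partial\tilde y$ is tangent to every boundary component through $\tilde y$, so it extends locally to a vector field tangent to the boundary. Each $\mu^*(dh_E/h_E)$ is bounded on this field. Since $\lambda_E\to0$, we get $dh_D(\partial y)=(\mu^*dh_D)(\partial\tilde y)=0$. Near $y$ the function $g|_M$ is a multiple of $h_D$, so \eqref{chain} gives \eqref{env}.

The ideals of the components of all the $V_l\cap M$ are generated in a bounded degree. Let $P$ be the space of polynomials of at most that degree. We choose characteristic points of $D$ one at a time, in $w$ batches. To each point we attach a set $J$ of at most $d$ divisors through it, as in the definition, and to each of those divisors an index $l$ such that $V_l$ contains it. These indices are declared used, as is $i$.

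Each new point must avoid all components other than $D$ of the $V_l\cap M$ with $l$ used. It must also avoid the zeros of some element of $P$ that vanishes at the earlier points of the current batch but not on $D$. The batch ends when there is no such element, so it has at most $\dim P$ points. At each step, the excluded points lie on a hypersurface not containing $D$, whose degree is bounded in terms of $w$. If $e$ is this bound, all the choices can be made.

Let $I$ be the set of indices attached to a batch. These sets are disjoint and have size at most $\beta=d\dim P$. Suppose $\partial$ kills $x_l$ for $l\in I$, and $g\in P$ vanishes on $D$. By \eqref{env}, $g^\partial$ vanishes on the batch, and hence on $D$. So $\partial$ fixes $D$.
\end{proof}

Let $\omega$ bound the number of components of each $V_i\cap M$. Choose $w$ with
\begin{equation}\label{prob}
2\omega\int_0^1(1-\tau^\beta)^w\,d\tau\leq\frac1{2n}.
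\end{equation}
Take $e$ from Lemma \ref{rich}, and then $\theta:M^\circ\to B$ from Theorem \ref{fibration}. Its fiber dimension satisfies
\begin{equation}\label{tj}
t\geq n+j-d\geq j.
\end{equation}

Call a component of $V_i\cap M$ \emph{horizontal} if it dominates $B$, and \emph{simple} if $f_i(m+x_i)|_M$ vanishes to order one along it. Choose an irreducible $t$-dimensional fiber $\Phi$ of $\theta$ that meets $U$ and misses every nonhorizontal component. Let $k\subset\CC$ be an algebraically closed extension of $k_0$, of bounded transcendence degree, over which $M$, $M^\circ$, $\theta$ and $\Phi$ are defined. From now on all derivations kill $k$. Define subspaces $K_i\subset T_i\subset\CC^n$ by
\begin{align*}
T_i&=\{\partial x_i\},\\
K_i&=\{\partial x_i:\partial\text{ fixes every simple horizontal component of }V_i\cap M\}.
\end{align*}

\begin{lemma}\label{count}
We have $\trdeg k(x)/k\leq\frac12\sum_{i=1}^r(\dim T_i+\dim K_i)+O(1)$.
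\end{lemma}

\begin{proof}
Suppose a simple component of $V_i\cap M$ lies on no other $V_l$. Its meridian is a meridian of a component of $V_i$ lying on no other $V_l$, so its monodromy has no eigenvalue $1$. By Theorem \ref{fibration}(1), all but boundedly many indices $i$ therefore have the following property: each simple horizontal component of $V_i\cap M$ either lies on another $V_l$ or has defect greater than $e$.

Order the indices by independent uniform random numbers in $[0,1]$. Let $T_i^-$ be the space of vectors $\partial x_i$, where $\partial$ kills $x_l$ for all $l$ before $i$. Define $T_i^+$ in the same way with the indices after $i$. For every order,
\[
\trdeg k(x)/k=\sum_i\dim T_i^-=\sum_i\dim T_i^+.
\]
It suffices to show that, for $i$ with the property above, the expectation of $\dim T_i^-+\dim T_i^+$ is at most $\dim T_i+\dim K_i$.

Let $T_i'\subset T_i$ be the subspace fixing the simple horizontal components of defect greater than $e$. A component lying on another $V_l$ is fixed by $T_i^-$ or by $T_i^+$, so
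\[
T_i'\cap T_i^-\cap T_i^+\subset K_i.
\]
Whenever $T_i^-$ and $T_i^+$ both lie in $T_i'$, it follows that
\[
\dim T_i^-+\dim T_i^+\leq\dim T_i'+\dim K_i.
\]
If $T_i'=T_i$, this holds for every order and we are done. If $T_i'\neq T_i$, the right side is at most $\dim T_i+\dim K_i-1$. By Lemma \ref{rich} and \eqref{prob}, the two inclusions hold outside an event of probability at most $1/(2n)$. That event contributes at most $1$ to the expectation.
\end{proof}

\begin{lemma}\label{local}
For every $i$ we have $\dim T_i+\dim K_i\leq2n-2c_j$. If $f_i$ has degree at least $2$ and nonsingular leading form, then $\dim T_i+\dim K_i\leq2n-j$.
\end{lemma}

\begin{proof}
Let $k'$ be the smallest algebraically closed extension of $k$ over which the simple horizontal components of $V_i\cap M$ are defined. Let $W\subset\CC^n$ be the smallest closed $k'$-variety containing $x_i$. It is irreducible, and $\dim W=\dim K_i$. The letter $\Gamma$ will denote a component of $\{f_i=0\}$, so the components of $V_i$ are the translates $\Gamma-x_i$. By \eqref{tj}, the lemma follows from the three statements below. Note that $j\geq n-1$ forces $d=n$, since $t\leq d$.

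\emph{(a) If $d=n$ and $t\geq n-1$, then $\dim K_i\leq n-t$.}
Here $M$ is open in $\CC^n$. Each $\Gamma-x_i$ is simple if it meets $M^\circ$, and is defined over $k$ if it does not. As $\{f_i=0\}$ has trivial stabilizer, $x_i$ is defined over any algebraically closed extension of $k$ over which $V_i$ is defined. This settles the case $t=n$.

Let $t=n-1$, so that $B$ is a curve. A component $\Gamma-x_i$ not defined over $k'$ maps to a point $z\in B$. This point is not defined over $k'$, so it is generic over $k$, and $\Gamma-x_i$ is the closure of the fiber over $z$. Thus the closure of a general fiber is a translate of $\Gamma$. Any two such $\Gamma$ therefore differ by a translation, which can be chosen in $k^n$. So $V_i$ is defined over the algebraic closure of $k'(z)$, and $\dim W\leq1$.

\emph{(b) In all cases, $\dim T_i+\dim K_i\leq2n-\min(t,2)$.}
This is clear if $\dim T_i<n$, so assume that $x_i$ is generic over $k$. A general translate of a reduced hypersurface meets $M$ generically transversally \cite{Kle74}, so all components of $V_i\cap M$ are simple. Hence each component $E$ of $V_i\cap\Phi$ is defined over $k'$, and
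\begin{equation}\label{sum}
E\subset\Gamma-x_i\quad\Longrightarrow\quad E+W\subset\Gamma.
\end{equation}
If $\Gamma-x_i$ misses $\Phi$, then the irreducible set $\Gamma-\Phi$ is not dense in $\CC^n$. The hypersurfaces $\Gamma-y$ with $y\in\Phi$ then all coincide, so $\Gamma$ is invariant under $\Phi-\Phi$. Since $t\geq1$, this cannot happen for every $\Gamma$. So $V_i$ meets $\Phi$, and \eqref{sum} gives $\dim W\leq n-1$.

Suppose that $t\geq2$ and $\dim W=n-1$. By \eqref{sum}, every $\Gamma$ for which $\Gamma-x_i$ meets $\Phi$ is a translate of $W$. Choose distinct points $y,y'$ of one component $E$, which has dimension $t-1$. Then $W+y=W+y'$ by \eqref{sum}. So every $\Gamma$, of either kind, is invariant under $y-y'$, a contradiction.

\emph{(c) If $t<n$ and $f_i$ has degree at least $2$ and nonsingular leading form, then $\dim T_i+\dim K_i\leq2n-t$.}
The hypothesis makes $\nabla f_i:\CC^n\to\CC^n$ a finite map. Put $g(m)=f_i(m+x_i)$, so that
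\[
g^\partial(y)=\nabla f_i(y+x_i)\cdot\partial x_i.
\]
Let $\overline\Phi$ be the closure of $\Phi$ in $\CC^n$, and put $Z=V_i\cap\overline\Phi$. Suppose $\partial x_i\in K_i$. Then $g^\partial$ vanishes on the simple horizontal components, because they are fixed. It vanishes on the nonsimple ones by \eqref{chain}, because $d(g|_M)=0$ there. A component of $Z$ that misses $\Phi$ is a component of $\overline\Phi\setminus\Phi$, so it too is fixed. Thus $g^\partial$ vanishes on $Z$; that is, $\nabla f_i(Z+x_i)\subset K_i^\perp$.

If $Z$ is nonempty, $\nabla f_i(Z+x_i)$ is closed of dimension $t-1$. Either $\dim K_i\leq n-t$ and we are done, or $\dim K_i=n-t+1$ and this set equals $K_i^\perp$. In the second case it contains $0$, so $\overline\Phi+x_i$ contains one of the finitely many critical points of $f_i$. Then $\dim T_i\leq t<n$, and the bound follows.

If $Z$ is empty, the proof of (b) shows that $\dim T_i<n$. On the normalization of the projective closure of $\Phi$, the divisor of $g$ lies at infinity and so is defined over $k$. Hence $g|_\Phi$ is a constant multiple of a function defined over $k$, and $g^\partial/g$ is constant on $\Phi$. A subspace of $K_i$ of codimension at most one is therefore orthogonal to the $t$-dimensional set $\nabla f_i(\Phi+x_i)$. So $\dim K_i\leq n-t+1$, and the bound follows again.
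\end{proof}

Since $\trdeg k/k_0$ is bounded, Lemmas \ref{count} and \ref{local} contradict the choice of our sequence. This proves Theorem \ref{coh}.

\section{Proof of Theorem \ref{main}}

\subsection{Passage to finite fields}
Let $P$ be the affine space over $\ZZ$ parametrizing $r$ pairs $(G_i,H_i)$ of polynomials of degree at most $\delta$. Let $\mathcal U\to P\times\A^{nr}$ be the family of open sets on which all $G_i(m+x_i)$ and $H_i(m+x_i)$ are nonzero. By resolution of singularities and noetherian induction, after inverting an integer we can partition $P\times\A^{nr}$ into finitely many connected smooth $\ZZ$-schemes $R$, over each of which $\mathcal U$ is the complement of a relative normal crossings divisor in a smooth projective scheme. We may also require the following constructible features to be constant on each $R$: whether $G_i$ and $H_i$ are nonzero and coprime, the multiplicities of their factors, and whether $\{G_iH_i=0\}$ has finite stabilizer. The last condition holds for admissible data, since a translation preserving an irreducible hypersurface preserves its equation. In characteristic zero a finite stabilizer is trivial.

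Call $R$ \emph{$j$-exceptional} if, at each of its complex points, the hypotheses of Theorem \ref{coh} hold for some $L$ and some $a\geq n+j$. Here $f_i$ is the radical of $G_iH_i$, and $\delta$ is replaced by $2\delta$. For a point of $P$, let $X_j$ be the closure of the fiber over it of the union of the $j$-exceptional strata. The degrees of the $X_j$ are bounded in terms of $n$, $r$ and $\delta$. In characteristic zero, Theorem \ref{coh}, applied at the generic points of $X_j$, gives both asserted bounds on $\codim X_j$. Fiber dimension and nonsingularity of the leading forms are constructible conditions, so the same bounds hold once $p$ exceeds a constant depending on $n$, $r$ and $\delta$. No characters have been involved so far.

Now take admissible data over $\FF_q$ and a point $x$, together lying on a stratum $R$. Put $\Delta=q-1$ and choose a prime $\ell\neq p$. By the trace formula, $S(x)$ is the alternating trace of Frobenius on the compactly supported cohomology of a Kummer sheaf of rank one. This sheaf extends to the pullback of $\mathcal U$ to $R'=R\otimes\ZZ[1/(\ell\Delta),\zeta_\Delta]$, and it is tame along the boundary. Its higher direct images with compact support are therefore lisse on $R'$ \cite[4.7.1]{Kat80}.

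Every connected component of $R'$ surjects onto $R[1/(\ell\Delta)]$. So the Betti numbers of our sheaf equal those of a rank one local system on the fiber of $\mathcal U$ over any complex point of $R$. Their sum is at most the number of cells in a finite CW model of one such fiber, which depends only on $R$. By admissibility, this local system has nontrivial monodromy around each component belonging to only one $V_i$. Consequently, if $x\notin X_j$, the cohomology vanishes in degrees $\geq n+j$. The eigenvalues of Frobenius in degree $a$ have modulus at most $q^{a/2}$ \cite[Th\'eor\`eme 3.3.1]{Del80}, and \eqref{strat} follows.

\subsection{Sharpness}
Let $r$ be even, let $p$ be large, and take every $\chi_i$ to be the quadratic character $\chi$ of $\FF_p$. For $w\in\FF_p^r$, put
\[
S_1(w)=\sum_{u\in\FF_p}\prod_{i=1}^r\chi(u+w_i).
\]
This has mean zero and mean square $p(1-1/p)^r+(p-1)p^{1-r}\geq p/2$. Since $|S_1|\leq p$, we have $|S_1(w)|\geq\sqrt p/2$ for a proportion $\gg1/p$ of all $w$. We will use the fact that a subscheme $X$ of bounded degree has $O(p^{\dim X})$ rational points.

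For $j\in\{1,n-1,n\}$, take $F_i=m_1\cdots m_n$. Then $S(x)$ is a product of $n$ sums $S_1$, one for each coordinate. Require $x_{2l-1}$ and $x_{2l}$ to agree in their first $j$ coordinates for every $l$. The first $j$ factors are then at least $p-r$. So $|S(x)|\gg p^{(n+j)/2}$ for $\gg p^{nr-jr/2-(n-j)}$ values of $x$. By \eqref{strat} these lie on $X_j$, whence $\codim X_j\leq jr/2+n$.

For $2\leq j\leq n-2$, take
\[
F_i=y_1+y_2z+\dots+y_{n-1}z^{n-2}.
\]
This polynomial is irreducible. A translation preserving it must fix the coefficient $z$ of $y_2$, and is then zero. Let the last coordinate of each $x_i$ be zero. The $i$th translate is then $F_i+W_i(z)$, where $W_i$ is an arbitrary polynomial of degree at most $n-2$, and
\[
S(x)=p^{n-2}\sum_{z\in\FF_p}S_1(W_1(z),\dots,W_r(z)).
\]
For uniformly random $W_i$ the terms are pairwise independent, so the sum over $z$ has mean square at least $p^2/2$. Its modulus is at most $p^2$, and so is at least $p/2$ with probability $\gg p^{-2}$. Thus $|S(x)|\gg p^{n-1}\geq p^{(n+j)/2}$ for $\gg p^{nr-r-2}$ values of $x$, and $\codim X_j\leq r+2$. This completes the proof of Theorem \ref{main}.

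\begin{remark}
Section 2 makes no use of translations. Theorem \ref{fibration} applies to any arrangement of hypersurfaces of bounded degree, and to local systems of any rank.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100, 1982.

\bibitem{CDO03}
D.~Cohen, A.~Dimca, and P.~Orlik.
\newblock Nonresonance conditions for arrangements.
\newblock {\em Annales de l'Institut Fourier}, 53:1883--1896, 2003.

\bibitem{Del80}
P.~Deligne.
\newblock La conjecture de Weil. II.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 52:137--252, 1980.

\bibitem{EV86}
H.~Esnault and E.~Viehweg.
\newblock Logarithmic de Rham complexes and vanishing theorems.
\newblock {\em Inventiones Mathematicae}, 86:161--194, 1986.

\bibitem{FSX26}
\'E.~Fouvry, I.~E. Shparlinski, and P.~Xi.
\newblock Short sums of the M\"obius function over function fields.
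\newblock arXiv:2610.28822, 2026.

\bibitem{Gin86}
V.~Ginsburg.
\newblock Characteristic varieties and vanishing cycles.
\newblock {\em Inventiones Mathematicae}, 84:327--402, 1986.

\bibitem{Kat80}
N.~M. Katz.
\newblock Sommes exponentielles.
\newblock {\em Ast\'erisque}, 79, 1980.

\bibitem{Kat02}
N.~M. Katz.
\newblock Estimates for nonsingular multiplicative character sums.
\newblock {\em International Mathematics Research Notices}, 2002(7):333--349.

\bibitem{Kle74}
S.~Kleiman.
\newblock The transversality of a general translate.
\newblock {\em Compositio Mathematica}, 28:287--297, 1974.

\bibitem{Nor83}
M.~Nori.
\newblock Zariski's conjecture and related problems.
\newblock {\em Annales Scientifiques de l'\'Ecole Normale Sup\'erieure}, 16:305--344, 1983.

\bibitem{Pie20}
L.~B. Pierce.
\newblock Burgess bounds for short character sums evaluated at forms II: the mixed case.
\newblock arXiv:2002.03435, 2020.

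\bibitem{PX20}
L.~B. Pierce and J.~Xu.
\newblock Burgess bounds for short character sums evaluated at forms.
\newblock {\em Algebra \& Number Theory}, 14:1911--1951, 2020.

\bibitem{RS21}
S.~Raskin and G.~Smith.
\newblock Exceptional loci in Lefschetz theory.
\newblock arXiv preprint, 2021.

\bibitem{RG71}
M.~Raynaud and L.~Gruson.
\newblock Crit\`eres de platitude et de projectivit\'e.
\newblock {\em Inventiones Mathematicae}, 13:1--89, 1971.

\bibitem{Roj05}
A.~Rojas-Le\'on.
\newblock Estimates for singular multiplicative character sums.
\newblock {\em International Mathematics Research Notices}, 2005(20):1221--1234.

\bibitem{Xu20}
J.~Xu.
\newblock Stratification for multiplicative character sums.
\newblock {\em International Mathematics Research Notices}, 2020(10):2881--2917.

\end{thebibliography}
\end{document}
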